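# Max-Min Skewed Convolution Below the Exponent 5/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein, Polak and Rohwedder showed that max-min skewed convolution can be computed in $O(n^{5/3}\log n)$ time. We give a deterministic algorithm running in $O(n^{5/3-\varepsilon})$ time for an absolute constant $\varepsilon>0$, and a randomized algorithm running in $O(n^{1.6656})$ time. Both use a new decomposition of the Fourier matrix of a finite field into sparse and low-rank parts. With it, selected entries of many convolutions can be computed polynomially faster than by one FFT per convolution.

## 1. Introduction

Given vectors $a,b$ of length $n$ and a vector $d$ of length $2n-1$, their *max-min skewed convolution* is
$$c[k]=\max_{i+j=k}\ \min\{a[i],\ b[j]+d[k]\},\qquad 0\le k\le 2n-2 .$$

### Previous results

Kosaraju [1] solved the case $d=0$ in $\widetilde O(n^{3/2})$ time. Bringmann, Fischer, Hermelin, Shabtay and Wellnitz [2] introduced the case $d[k]=k$ and solved it in $\widetilde O(n^{7/4})$ time. Klein, Polak and Rohwedder [3] obtained $O(n^{5/3}\log n)$ for arbitrary $d$. To our knowledge, $5/3$ has remained the best exponent, even for randomized algorithms and even for $d[k]=k$.

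The problem arose from the scheduling problem $1\,||\sum p_jU_j$. For total processing time $P$, the scheduling bound of [3] was improved to $\widetilde O(P^{7/5})$ by Schieber and Sitaraman [4], and to $\widetilde O(P)$ by Fischer and Wennmann [5]. Neither work speeds up the convolution itself, which is our subject.

### New results

We use a word RAM with $O(\log n)$-bit words. Entries of $a,b,d$ are only added and compared.

**Theorem 1.** Max-min skewed convolution, with arbitrary $d$, can be computed

- **(a)** deterministically in time $O(n^{5/3-\varepsilon})$, for an absolute constant $\varepsilon>0$;
- **(b)** in time $O(n^{1.6656})$ by a randomized algorithm with error probability at most $1/n$.

The savings are small, especially in (a), and the algorithms are not practical. They show that $5/3$ is not the true exponent.

Theorem 1 follows from a result about ordinary convolution, $(A*B)[k]=\sum_{i+j=k}A[i]B[j]$.

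**Theorem 2.** Suppose we are given $A_1,\dots,A_p,B_1,\dots,B_p\in\{0,1\}^n$, where $p\le n$, and $O(n)$ queries $(x,y,k)$.

- **(a)** There is an absolute constant $0<\gamma\le 0.02$ such that, if $p\ge n^{1/3}$, all queried integers $(A_x*B_y)[k]$ can be computed deterministically in time $p^2n^{1-\gamma+o(1)}$.
- **(b)** If $p\ge n^{0.334}$, their parities can be computed deterministically in time $p^2n^{0.99677+o(1)}$.

One FFT per pair $(x,y)$ would take $\widetilde O(p^2n)$ time.

### Approach and credit

The reduction in Section 2 is the sorted-grid method of [3], with the queries batched.

Alman and Vassilevska Williams [6] computed selected entries of a thin matrix product faster than the whole product, and so obtained truly subquadratic 3SUM. Chan, Itakura, Ma and Yu [7] used selected entries of subset convolution for the same purpose. We follow this general idea, but use neither subroutine.

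Our main new tool is the matrix decomposition in Theorem 3. It belongs to the line of non-rigidity results of Alman and Williams [8], Dvir and Edelman [9], Dvir and Liu [10], and Alman [11]. From these we borrow two ideas: monomials of atypical degree are few, and a Kronecker power can be expanded and treated term by term. The bounds of [10] for cyclic Fourier matrices save only a subpolynomial factor in the rank, whereas we need a power saving. We obtain it from the additivity of the Frobenius map.

### Matrix multiplication

Apart from textbook facts, we use one external result.

**Fact (MM).** A $p\times\lfloor p^{1/2}\rfloor$ integer matrix and a $\lfloor p^{1/2}\rfloor\times p$ integer matrix, with $O(\log p)$-bit entries, can be multiplied deterministically in $p^{2+o(1)}$ time.

This is the statement $\omega(1,\frac12,1)=2$, proved by Uznański [12] and, over every field, in [13, Corollary 4.17]. The word-RAM form follows as usual by recursing on a fixed bilinear identity over $\mathbb Q$. Throughout, $o(1)$ in a running time may be read as an arbitrarily small fixed constant.

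The older version of (MM), with $0.32$ in place of $1/2$ [14], suffices for Theorem 1(a). It also gives $O(n^{1.666})$ in Theorem 1(b); see the end of Section 5.

## 2. Theorem 2 implies Theorem 1

Sort the indices of $a$, and those of $b$, by nonincreasing value. Put $L=\lceil n/p\rceil$. For $0\le x,y\le p$, let $I_x$ consist of the first $\min(xL,n)$ indices of $a$ in this order. Define $J_y$ in the same way for $b$.

The value $c[k]$ occurs in one of the two sorted lists $(a[i])_i$ and $(b[j]+d[k])_j$. It can therefore be found by two binary searches with tests of the form "is $c[k]\ge v$?". We run the searches for all $k$ in parallel. This takes $O(\log n)$ rounds, each with at most one test per $k$.

For a test $(k,v)$, let
$$I=\{i:a[i]\ge v\},\qquad J=\{j:b[j]+d[k]\ge v\}.$$
These sets are prefixes of the sorted orders, and their sizes can be found in $O(\log n)$ time. The test succeeds exactly when some $(i,j)\in I\times J$ has $i+j=k$.

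Put $x=\lfloor |I|/L\rfloor$ and $y=\lfloor |J|/L\rfloor$. Each of $I\setminus I_x$ and $J\setminus J_y$ has fewer than $L$ elements. Since either of $i,j$ determines the other, all pairs using one of these elements can be checked in $O(L)$ time. It remains to decide whether
$$(\mathbf 1_{I_x}*\mathbf 1_{J_y})[k]>0. \tag{1}$$
This is false if $x=0$ or $y=0$. Thus a round costs $\widetilde O(n^2/p)$, plus the time for $O(n)$ tests of type (1).

For part (a), answer these tests by Theorem 2(a) with $p=\lceil n^{(1+\gamma)/3}\rceil$. The total time is $n^{5/3-\gamma/3+o(1)}$, so we may take $\varepsilon=\gamma/4$.

For part (b), choose a uniformly random subset $S$ of the indices of $a$. Apply Theorem 2(b) with $A_x=\mathbf 1_{I_x\cap S}$ and $B_y=\mathbf 1_{J_y}$. If (1) is false, the queried parity is $0$. If (1) is true, it is $1$ with probability $1/2$. Use $O(\log n)$ independent repetitions in each round. By a union bound, all tests are then answered correctly with probability at least $1-1/n$. With $p=\lceil n^{0.33441}\rceil$, the time is
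$$\bigl(n^2/p+p^2n^{0.99677}\bigr)n^{o(1)}=n^{1.66559+o(1)}=O(n^{1.6656}).\qquad\blacksquare$$

## 3. Decomposing the Fourier matrix

Let $\pi$ be a prime and $\ell\ge1$. Put $q=\pi^\ell$, $Q=q^2$ and $K=\mathbb F_q$. Consider the two-dimensional Fourier matrix
$$F[(i,i'),(\omega,\omega')]=\omega^i\,\omega'^{\,i'},\qquad i,i'\in\mathbb Z_{q-1},\quad \omega,\omega'\in K^*.$$

Let $\Gamma=\{0,\dots,\pi-1\}^\ell$, and write $|s|$ for the sum of the coordinates of $s\in\Gamma$. Let $\operatorname{Vol}(\rho)$ be the largest number of points of $\Gamma^2$ within $\ell_1$-distance $\rho$ of one point of $\Gamma^2$. For an integer $g\ge0$, put
$$N_g=\left\lceil \frac{1+\ln Q}{\Pr_{s\in\Gamma}[\,|s|\le g\,]^2}\right\rceil .$$
The *row sparsity* of a matrix is the largest number of nonzero entries in a row.

**Theorem 3.** Let $0\le g,h<(\pi-1)\ell$ be integers. In deterministic time $Q^{O(1)}$, one can compute a decomposition
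$$F=\sum_{\lambda=0}^{2g+2h}F_\lambda,\qquad F_\lambda=V_\lambda W_\lambda,$$
over $K$, with the following properties.

1. The row sparsity of $F_\lambda$ is at most $N_g\operatorname{Vol}(2\lambda+2h-2g)$.
2. The number of rows of $W_\lambda$ is at most
$$\pi\ell\, N_gN_h\cdot\#\{(s,t)\in\Gamma^2:\ 3|s|+|t|=2g+2h-\lambda\}.$$
3. If $\pi=2$, the row sparsity of $W_\lambda$ is at most $7^\lambda(8/7)^{2\ell-g+\lambda/2}$.

In our applications, $F_\lambda$ is sparse for small $\lambda$ and has low rank for large $\lambda$. The rank bound comes from Hoeffding's inequality: for uniform $(s,t)\in\Gamma^2$ and $\Delta\ge0$,
$$\Pr\bigl[\,3|s|+|t|\le 2(\pi-1)\ell-\Delta\,\bigr]\le\exp\Bigl(-\frac{\Delta^2}{5\ell(\pi-1)^2}\Bigr). \tag{2}$$

### Proof of Theorem 3

Choose a normal basis $v_i=\zeta^{\pi^i}$, $0\le i<\ell$, of $K$ over $\mathbb F_\pi$. Let $(v_i')$ be its trace-dual basis. Define $\ell\times\ell$ matrices by
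$$M_{ij}=v_i^{\pi^j},\qquad M'_{ij}=(v_i')^{\pi^j}.$$
Trace duality says $M'M^{\mathsf T}=I$. The matrix $M$ is symmetric, since $M_{ij}=\zeta^{\pi^{i+j}}$. Hence $M'=M^{-1}$.

For $e\in\Gamma$, write $\bar e=\sum_i e_i\pi^i$ and $e!=\prod_i e_i!$. Note that $e!\ne0$ in $K$.

**Step 1: reduction to one block.** Let $T$ be a subset of density at least $\tau$ in an abelian group of order at most $Q$. By averaging, some translate of $T$ covers at least a $\tau$ fraction of any given set. The greedy algorithm therefore covers the group with at most $\lceil(1+\ln Q)/\tau\rceil$ translates.

Cover the rows of $F$ by at most $N_h$ translates, in $\mathbb Z_{q-1}^2$, of
$$\{(\bar e,\bar f):|e|,|f|\le h\}.$$
These pairs are distinct modulo $q-1$, because $h<(\pi-1)\ell$. Cover the columns by at most $N_g$ translates, in the additive group $K^2$, of
$$\Bigl\{\Bigl(\sum_i t_iv_i,\ \sum_i s_iv_i'\Bigr):|s|,|t|\le g\Bigr\}.$$

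Assign every row and every column to one translate containing it. This partitions $F$ into at most $N_gN_h$ blocks, and each row meets at most $N_g$ blocks.

A translation of the row indices only rescales the columns. So a block with column offset $(\omega_0,\omega_0')$ is obtained, by rescaling and deleting rows and columns, from the matrix
$$C[(e,f),(s,t)]=\frac{\bigl(\omega_0+\sum_i t_iv_i\bigr)^{\bar e}\,\bigl(\omega_0'+\sum_i s_iv_i'\bigr)^{\bar f}}{e!\,f!}.$$
Here $|e|,|f|\le h$ and $|s|,|t|\le g$, and $0^0=1$.

It suffices to decompose $C$ with the bounds 1–3, omitting the factors $N_g$ and $N_h$. We then pad the factors of each block with zeros, place the matrices $V_\lambda$ side by side, and stack the matrices $W_\lambda$.

**Step 2: a generating function.** Work in the algebra
$$R=K[X_0,\dots,X_{\ell-1},Y_0,\dots,Y_{\ell-1}]\big/(X_i^\pi,\,Y_i^\pi:0\le i<\ell).$$
It has the basis $X^sY^t$, for $(s,t)\in\Gamma^2$, and is graded by the bidegree $(|s|,|t|)$. Let $\Pi_{z_1,z_2}$ be the projection onto bidegree $(z_1,z_2)$.

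Every element with zero constant term has $\pi$-th power zero. Thus any substitution of such elements for the variables defines an algebra endomorphism of $R$.

For $\omega\in K$, define
$$E_X(\omega)=\prod_{i<\ell}\ \sum_{j<\pi}\frac{(\omega^{\pi^i}X_i)^j}{j!}=\sum_{e\in\Gamma}\frac{\omega^{\bar e}}{e!}X^e ,$$
and define $E_Y$ in the same way. Additivity of Frobenius, the binomial theorem and $X_i^\pi=0$ give
$$E_X(\omega+\omega')=E_X(\omega)E_X(\omega'). \tag{3}$$

Put $u=E_X(\omega_0)E_Y(\omega_0')$. Let $Z:R\to R$ be the linear map
$$Z(X^sY^t)=\prod_i(1+X_i)^{s_i}(1+Y_i)^{t_i}.$$
Let $\Phi$ be the substitution
$$X_i\mapsto E_Y(v_i')-1,\qquad Y_i\mapsto E_X(v_i)-1 .$$
By (3),
$$u\cdot\Phi Z(X^sY^t)=E_X\Bigl(\omega_0+\sum_i t_iv_i\Bigr)\,E_Y\Bigl(\omega_0'+\sum_i s_iv_i'\Bigr).$$
So $C$ is the matrix of $u\Phi Z$ in the monomial basis, restricted to the stated rows and columns.

**Step 3: separating the linear part.** The linear part of $\Phi$ is the substitution
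$$\sigma:\quad X\mapsto M^{-1}Y,\qquad Y\mapsto MX .$$
It is an involution. Hence $\Phi=\Psi\sigma$, where $\Psi=\Phi\sigma$ satisfies
$$\begin{aligned}\Psi(X_i)&=X_i+(\text{terms of degree at least 2 in }X\text{ alone}),\\ \Psi(Y_i)&=Y_i+(\text{terms of degree at least 2 in }Y\text{ alone}).\end{aligned} \tag{4}$$

We express $\sigma$ through two shears, in a variant of the familiar way of swapping two registers by additions. Let $U$ be the substitution $X\mapsto X+M^{-1}Y$ that fixes $Y$. Let $D$ be the substitution $Y\mapsto Y-MX$ that fixes $X$. Then
$$DU(X^sY^t)=(M^{-1}Y)^s\,(Y-MX)^t .$$
The component of bidegree $(|t|,|s|)$ on the right is $(-1)^{|t|}\sigma(X^sY^t)$. Therefore
$$\sigma=\sum_{z_1,z_2}(-1)^{z_2}\,\Pi_{z_2,z_1}DU\,\Pi_{z_1,z_2}.$$
Splitting further by the bidegree reached after $U$ gives
$$u\Phi Z=\sum_{z_1,z_2}\ \sum_{j=0}^{z_1}(-1)^{z_2}\ \bigl[u\Psi\,\Pi_{z_2,z_1}D\bigr]\,\bigl[\Pi_{z_1-j,\,z_2+j}\,U\,\Pi_{z_1,z_2}Z\bigr]. \tag{5}$$

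The map $Z$ increases neither degree, and $u\Psi$ decreases neither degree. So only terms with $z_1,z_2\le\min(g,h)$ contribute to $C$. For such a term, put
$$z=z_1+z_2,\qquad \mu_1=z_1-j,\qquad \mu_2=z_2+j,$$
and define its *level* by
$$\lambda=2g+2h-3\mu_1-\mu_2=2(g-\mu_1)+(2h-z). \tag{6}$$
Then $0\le\lambda\le2g+2h$.

The $\lambda$-th piece of our decomposition is the sum of the terms of level $\lambda$. Each term in (5) factors through the monomials of bidegree $(\mu_1,\mu_2)$. We stack the right factors to form $W_\lambda$, and place the signed left factors side by side to form $V_\lambda$.

A term is determined by $(\mu_1,\mu_2,j)$, and $j$ takes at most $\pi\ell$ values. This proves property 2.

**Step 4: how far exponents move.** Fix a term of (5). A nonzero entry in row $(e,f)$ and column $(s,t)$ requires a chain of monomials from $X^sY^t$ to $X^eY^f$, each occurring in the image of the previous one. We bound the $\ell_1$-distance between consecutive exponent vectors.

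- The map $Z$ only decreases exponents, and ends at total degree $z$. The distance is at most $2g-z$.
- The map $U$ decreases $X$-exponents by $j$ in total and increases $Y$-exponents by $j$ in total. The distance is $2j$.
- The map $D$ moves degree in the opposite direction, raising the $X$-degree from $\mu_1$ to $z_2$. The distance is $2(z_2-\mu_1)$.
- The map $u\Psi$ raises the total degree by some $\delta\le2h-z$. In the expansion given by (4), each variable replaced by a higher-order term raises the degree by at least one. So at most $\delta$ variables are removed, and at most $2\delta$ are inserted, counting those from $u$. The distance is at most $3(2h-z)$.

Using $j=z_1-\mu_1$ and (6), the four bounds sum to
$$2g+6h-2z-4\mu_1=2\lambda+2h-2g .$$
Thus, for all terms of level $\lambda$, the nonzero entries of row $(e,f)$ lie in the same ball of this radius around $(e,f)$. This proves property 1.

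Now let $\pi=2$. Consider a row of $W_\lambda$, belonging to a monomial $X^{s'}Y^{t'}$ with $|s'|=\mu_1$. By the first two distance bounds, each column $(s,t)$ with a nonzero entry is at distance at most
$$2g-z+2j=\lambda-2(h-z_1)\le\lambda$$
from $(s',t')$. Moreover $s\ge s'$ coordinatewise, since neither $Z$ nor $U$ increases an $X$-exponent. So only $2\ell-\mu_1$ coordinates can differ. By (6), $\mu_1\ge g-\lambda/2$. The number of such columns is therefore at most
$$\sum_{i\le\lambda}\binom{2\ell-\mu_1}{i}\le7^\lambda(1+1/7)^{2\ell-\mu_1}\le7^\lambda(8/7)^{2\ell-g+\lambda/2}.$$
This proves property 3.

Finally, $\dim R=Q$. The field, its bases, the coverings and all the matrices above can be constructed in time $Q^{O(1)}$, by exhaustive search, the greedy algorithm and linear algebra. $\blacksquare$

## 4. From decompositions to algorithms

We work over the ring $\Lambda=(\mathbb Z/\pi^\kappa)[\eta]/(\varphi(\eta))$, where $\varphi$ is monic of degree $\ell$ and irreducible modulo $\pi$. This is a local ring with $\Lambda/\pi\Lambda=K$. For $\kappa=1$ it is $K$ itself.

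Our parameters will always satisfy $q\ge11$, $Q=n^{o(1)}$ and $\pi^\kappa=n^{O(1)}$. Ring operations and the construction in Theorem 3 then take $n^{o(1)}$ time. A matrix product over $\Lambda$ reduces to $\ell^2$ integer matrix products, so (MM) applies over $\Lambda$ with an $n^{o(1)}$ overhead.

### Encoding the queries

Put $q_0=\lfloor q/2\rfloor$, and let $m$ be the least integer with $q_0^{2m}\ge n$. Since $(q/q_0)^2\le5$,
$$n\le Q^m\le5^mQn. \tag{7}$$

Write each index $i<n$ in base $q_0$, with digits $i_0,\dots,i_{2m-1}$. Encode a vector $A$ by the polynomial $\sum_i A[i]\prod_j\xi_j^{i_j}$ over $\Lambda$. The product of two encodings has degree at most $2q_0-2\le q-2$ in each variable.

Modulo $\pi^\kappa$, the value $(A*B)[k]$ is the sum of the coefficients of this product at the exponent vectors $(k_j)$ with
$$0\le k_j\le2q_0-2,\qquad \sum_jk_jq_0^j=k .$$
Each $k_j$ is determined modulo $q_0$ by the preceding ones. So there are at most $4^m$ such vectors, and they can be listed by branching.

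Choose a lift to $\Lambda$ of each element of $K^*$. Differences of distinct lifts are units, so their Vandermonde matrix is invertible. Modulo $\pi$, its inverse is $(-\omega^{-k})_{k,\omega}$. Hence the bivariate interpolation matrix $\widetilde F$ reduces to $F$ modulo $\pi$, once row $(k,k')$ is relabelled $(-k,-k')$.

Let $\widehat A_x$ and $\widehat B_y$ list the values of the encodings on the $2m$-dimensional grid of lifts. Evaluating one variable at a time computes all of them in $pQ^mn^{o(1)}$ time. This cost is dominated by the bounds in Sections 5 and 6.

The queries, modulo $\pi^\kappa$, are now reduced to $N=O(4^mn)$ *requests*. Each request asks for one entry of one of the vectors
$$\widetilde F^{\otimes m}(\widehat A_x\odot\widehat B_y),$$
where $\odot$ is the entrywise product.

### Evaluating one Kronecker product

We will write $\widetilde F^{\otimes m}$ as a sum of Kronecker products and answer the requests for each summand separately.

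**Lemma 4.** Let $T_1,\dots,T_m$ be matrices of the same shape as $\widetilde F$. Consider $N$ requests for entries of the vectors $(T_1\otimes\dots\otimes T_m)(\widehat A_x\odot\widehat B_y)$.

- **(a)** If $T_i$ has row sparsity at most $\tau_i$, where $\tau_i\ge1$, the requests can be answered in time $n^{o(1)}N\prod_i\tau_i$.
- **(b)** Let $P\subseteq\{1,\dots,m\}$. Suppose that $T_i=V_iW_i$ for $i\in P$, where $W_i$ has $r_i\ge1$ rows and row sparsity at most $w_i$. If $\prod_{i\in P}w_i\le p^{1/2}$, the requests can be answered in time
$$n^{o(1)}\Bigl(p^2Q^m\prod_{i\in P}\frac{r_i}{Q}+N\prod_{i\in P}r_i\Bigr).$$

*Proof.* For (a), sum over the nonzero entries of the requested row.

For (b), let $W=\bigotimes_{i\in P}W_i$. It has $r=\prod_{i\in P}r_i$ rows and row sparsity at most $p^{1/2}$. Write a grid point as $(\alpha,\beta)$, where $\alpha$ contains the positions in $P$. For every row $\mu$ of $W$ and every $\beta$, compute
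$$G_{x,y,\mu}(\beta)=\sum_\alpha W[\mu,\alpha]\,\widehat A_x(\alpha,\beta)\,\widehat B_y(\alpha,\beta)\qquad\text{for all }x,y .$$
For fixed $\mu$ and $\beta$, this is a matrix product with outer dimensions $p$ and inner dimension at most $p^{1/2}$. By (MM), all these products take $p^2rQ^{m-|P|}n^{o(1)}$ time.

Next apply $\bigotimes_{i\notin P}T_i$ to each vector $G_{x,y,\mu}$, one factor at a time (Yates's algorithm). This takes $O(mQ^{m-|P|+1})$ ring operations per vector. Since $mQ=n^{o(1)}$, the total is within the same bound.

Each request is now a linear combination of $r$ stored values, with coefficients from one row of $\bigotimes_{i\in P}V_i$. $\blacksquare$

## 5. Parities: proof of Theorem 2(b)

Logarithms in this section are binary, and $H$ is the binary entropy function. Take
$$\pi=2,\qquad\kappa=1,\qquad\ell=125\lceil\sqrt{\log n}\,\rceil,\qquad g=0.48\,\ell,\qquad h=0.456\,\ell .$$
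Then $\widetilde F=F$, $m=O(\sqrt{\log n})$ and $\ell^{O(m)}=n^{o(1)}$. Also $Q^m=n^{1+o(1)}$ and $N\le n^{1+o(1)}$.

We use the bound $\binom{\ell}{i}\ge2^{\ell H(i/\ell)}/(\ell+1)$, together with
$$1-H(0.48)<0.001155,\qquad 1-H(0.456)<0.005595 .$$
These give $N_g\le\ell^{O(1)}Q^{0.001155}$ and $N_gN_h\le\ell^{O(1)}Q^{0.00675}$.

Apply Theorem 3, discard any zero pieces, and write $\nu=\lambda/(2\ell)\in[0,1]$. Up to factors $\ell^{O(1)}$, we have the following three bounds.

**Row sparsity of $F_\lambda$.** The binomial theorem gives $\operatorname{Vol}(\rho)\le5^\rho(6/5)^{2\ell}$. Here $\rho=2\ell(2\nu-0.024)$, so the row sparsity is at most
$$Q^{0.001155+\log(6/5)+(2\nu-0.024)\log5}\le Q^{0.2085+4.644\,\nu}. \tag{8}$$

**Row sparsity of $W_\lambda$.** By property 3, this is at most
$$Q^{\nu\log7+(0.76+\nu/2)\log(8/7)}\le Q^{0.1465+2.904\,\nu}. \tag{9}$$

**Number of rows of $W_\lambda$.** Apply (2) with $\Delta=2\ell(\nu+0.064)$, and note that $2/(5\ln2)>0.577$. The number of rows is at most
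$$Q^{1.00675-0.577(\nu+0.064)^2}\le Q^{1.00993-0.1869\,\nu}. \tag{10}$$
The last step uses $(\nu+0.064)^2\ge0.324\nu-0.005508$, which is equivalent to $(\nu-0.098)^2\ge0$.

Expand $F^{\otimes m}$ into the products $F_{\lambda_1}\otimes\dots\otimes F_{\lambda_m}$. There are $\ell^{O(m)}=n^{o(1)}$ of them. Fix one, and put $\nu_i=\lambda_i/(2\ell)$.

**Case 1: $\sum_i\nu_i\le0.098\,m$.** We have $0.2085+4.644\cdot0.098<0.664$. By (8) and Lemma 4(a), the requests take $n^{1.664+o(1)}$ time.

**Case 2: $\sum_i\nu_i>0.098\,m$.** Put $\theta=0.386$. Order the positions by nonincreasing $\nu_i$. Let $P$ be the shortest initial segment whose $\nu_i$ sum to at least $0.098\,\theta m$. The first $\lceil\theta m\rceil$ positions already reach this sum, so
$$|P|\le\theta m+1,\qquad 0.098\,\theta m\le\sum_{i\in P}\nu_i\le0.098\,\theta m+1 .$$

Since $0.1465+2.904\cdot0.098<0.432$, the bound (9) gives, for large $n$,
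$$\prod_{i\in P}w_i\le n^{0.432\,\theta+o(1)}\le n^{0.167}\le p^{1/2}.$$
Since $0.1869\cdot0.098-0.00993>0.00838$, the bound (10) gives
$$\prod_{i\in P}\frac{r_i}{Q}\le n^{-0.00838\,\theta+o(1)}\le n^{-0.00323+o(1)} .$$
In particular, $\prod_{i\in P}r_i\le n^{\theta+o(1)}$. By Lemma 4(b), the requests take $(p^2n^{0.99677}+n^{1.386})\,n^{o(1)}$ time.

As $p\ge n^{0.334}$, both cases cost at most $p^2n^{0.99677+o(1)}$. Summing over the $n^{o(1)}$ products proves Theorem 2(b). $\blacksquare$

*Remark.* If (MM) is used only for inner dimension $p^{0.32}$, take $\theta=0.245$ and $p=\lceil n^{0.33401}\rceil$. Then $0.432\,\theta<0.32\cdot0.334$ and $0.00838\,\theta>0.00205$. The same proof gives randomized time $O(n^{1.666})$ for skewed convolution.

## 6. Exact values: proof of Theorem 2(a)

We compute the answers modulo powers of constantly many large primes and then apply the Chinese remainder theorem.

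### A decomposition for each large prime

Fix a sufficiently large prime $\pi$, independent of $n$. Put
$$\ell=\lceil\pi^{0.9}\rceil,\qquad g=h=(\pi-1)\ell/2 .$$
Thus $Q$ is a constant. By symmetry, $\Pr[\,|s|\le g\,]\ge1/2$, so $N_g=N_h\le\pi^{O(1)}$. The exponents hidden in $\pi^{O(1)}$ are absolute.

Let $S$ be the sum of the pieces $F_\lambda$ with $\lambda\le\ell\pi^{0.6}$. Counting signs and absolute values gives
$$\operatorname{Vol}(\rho)\le2^{2\ell}\binom{\lfloor\rho\rfloor+2\ell}{2\ell}\le\Bigl(6\Bigl(1+\frac{\rho}{2\ell}\Bigr)\Bigr)^{2\ell}.$$
So, for large $\pi$, the row sparsity of $S$ is at most
$$\pi^{O(1)}\bigl(6(1+\pi^{0.6})\bigr)^{2\ell}\le Q^{0.61}.$$

Combine the remaining pieces into one product $VW$. By property 2 and (2), the number of rows of $W$ is at most
$$\pi^{O(1)}Q\exp\Bigl(-\frac{\ell\pi^{1.2}}{5\pi^2}\Bigr)\le\pi^{O(1)}Q\exp(-\pi^{0.1}/5)\le2^{-500}Q,$$
again for large $\pi$. We have $F=S+VW$.

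Since $m\le1+\log n/(2\log q_0)$, we may also assume that $60^m=O(n^{0.01})$.

### Lifting to a prime power

Take $\kappa=\lceil m/100\rceil$. Lift $S,V,W$ entrywise to $\Lambda$, lifting zeros to zeros. For some matrix $E$ over $\Lambda$,
$$\widetilde F=\widetilde S+\widetilde V\widetilde W+\pi E .$$
Expand $\widetilde F^{\otimes m}$ into $3^m$ Kronecker products, and treat each by the first rule that applies.

1. **At least $\kappa$ factors are $\pi E$.** The product is zero, because $\pi^\kappa=0$ in $\Lambda$.

2. **At least $\kappa$ factors are $\widetilde V\widetilde W$.** Let $P$ consist of $\kappa$ such positions. By (7), for large $n$,
$$\prod_{i\in P}w_i\le Q^\kappa=O(n^{0.02})\le p^{0.32}.$$
Also $\prod_{i\in P}(r_i/Q)\le2^{-500\kappa}\le32^{-m}$. By (7) and Lemma 4(b), the time is
$$\bigl((5/32)^m\,p^2n+4^mn^{1.02}\bigr)n^{o(1)}.$$

3. **Otherwise.** Fewer than $2\kappa$ factors differ from $\widetilde S$. The product of the row sparsities is at most
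$$Q^{0.61m+2\kappa}=O(Q^{0.63m})=O(5^mn^{0.63}).$$
By Lemma 4(a), the time is $20^mn^{1.63+o(1)}$.

Summing over the $3^m$ products, and using $Q^m\ge n$, the total time is
$$\bigl(2^{-m}p^2n+60^mn^{1.63}\bigr)n^{o(1)}\le\bigl(p^2n^{1-1/\log_2Q}+n^{1.64}\bigr)n^{o(1)} . \tag{11}$$
We obtain all queried values modulo
$$\pi^\kappa\ge\pi^{m/100}=(Q^m)^{1/(200\ell)}\ge n^{1/(200\ell)}\ge n^{1/(200\pi)} .$$

### Combining the primes

The sum of the reciprocals of the primes diverges. So there is a fixed finite set $\mathcal P$ of sufficiently large primes with
$$\sum_{\pi\in\mathcal P}\frac1{200\,\pi}>1 .$$
Run the algorithm for each $\pi\in\mathcal P$. The moduli are pairwise coprime, and their product exceeds $n$. Every queried value lies in $\{0,\dots,n\}$, so the Chinese remainder theorem recovers it exactly.

Let $\gamma$ be the minimum of $0.02$ and the finitely many numbers $1/\log_2Q$ for $\pi\in\mathcal P$. Since $p\ge n^{1/3}$, the bound (11) is at most $p^2n^{1-\gamma+o(1)}$ for each of these primes. This proves Theorem 2(a) and completes the proof of Theorem 1. $\blacksquare$
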